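\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\hW}{\widehat W}

\begin{document}

\title[Cohomology automorphisms of homogeneous spaces]{Classification of cohomology automorphisms of classical homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the automorphisms of the rational cohomology of $G/H$, where $G$ is a compact simple classical group and $H$ is any closed connected subgroup of maximal rank. With a few groups of low rank set aside, each is a Weyl group symmetry composed with a grading automorphism. This proves the conjecture of Hoffman and Homer together with its orthogonal and symplectic counterparts. The subgroup $H$ need not be the centralizer of a torus.
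\end{abstract}

\maketitle

\section{Introduction}

This paper determines how a self-map of nonzero degree can act on the rational cohomology of a homogeneous space $G/H$ of a classical group. Throughout, $G$ is a compact connected simple Lie group, and $H$ is a proper closed connected subgroup containing a maximal torus $T$. By Poincar\'e duality, a self-map has nonzero degree exactly when it induces an automorphism of $H^*(G/H;\bQ)$.

Two kinds of automorphism are evident. A linear map normalizing the Weyl groups $W_H\subset W$ acts through Borel's presentation of the cohomology. The \emph{grading automorphism} $\psi^t$ multiplies $H^{2e}$ by $t^e$. The problem is to decide whether there are others. It goes back to work of Glover and Homer \cite{GH}, and Hoffman and Homer conjectured the answer for the unitary groups \cite{HH}. General pairs $H\subset G$ were studied by Papadima \cite{P2} and Shiga--Tezuka \cite{ST1}. For the smallest $H$ one has

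\begin{theorem}[{\cite{P1}}]\label{T:P}
Every graded automorphism of $H^*(G/T;\bQ)$ is induced by a linear automorphism of $H^2(G/T;\bQ)$ that normalizes $W$.
\end{theorem}

\noindent Complex Grassmannians were treated in \cite{BH,Ho}, and $\SO(2n)/\U(n)$ in \cite{Du}. Recently Duan, Huang and Zhao obtained

\begin{theorem}[{\cite{DHZ}}]\label{T:DHZ}
The self-maps of nonzero degree of a generalized Grassmannian act on cohomology through grading automorphisms and symmetries of the Dynkin diagram.
\end{theorem}

In both theorems $G/H$ is a projective variety, and the cohomology has a Lefschetz class. Our main result places no further condition on $H$. We take $G$ from the list
\begin{equation}\label{E:list}
\SU(n),\ n\ge2;\qquad \Sp(n)\hbox{ or }\SO(2n+1),\ n\ge4;\qquad \SO(2n),\ n\ge5.
\end{equation}
Let $\hW$ be the group of all signed permutations if $G=\SO(2n)$, and let $\hW=W$ otherwise.

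\begin{theorem}\label{T:main}
Let $G$ be one of the groups \eqref{E:list}, and let $H$ and $K$ be proper closed connected subgroups containing $T$. Every isomorphism of graded algebras $H^*(G/H;\bQ)\to H^*(G/K;\bQ)$ is of the form $\psi^t\circ w$, where $t\in\bC^*$ and $w\in\hW$ satisfies $wW_Hw^{-1}=W_K$.
\end{theorem}

\noindent In particular, the cohomology algebra determines $W_H$ up to conjugacy in $\hW$. The theorem applies to the oriented real flag manifolds, and to all quotients by mixed products of unitary groups with orthogonal or symplectic groups. It covers every simple group of rank greater than eight. We do not treat the five exceptional groups, or the types $B_2$, $B_3$, $C_3$ and $D_4$. Some restriction on the rank is necessary (Example \ref{eg:quadric}).

The proof does not use Theorems \ref{T:P} and \ref{T:DHZ}. We deform the cohomology to an algebra of functions on the orbit of an eigenvector of a Coxeter element; this orbit is familiar from Kostant \cite{Ko} and Springer \cite{Sp}. For a complex Grassmannian the deformation is the quantum cohomology ring. That ring and its duality were used by W.~Lin \cite{Li} to classify endomorphisms in the Grassmannian case. The main step here is to show that an isomorphism must commute, up to a scalar, with a certain derivation, the rational analog of a Steenrod operation.

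In \S\ref{S:appl} we give applications to maps of degree zero and to products.

\section{Cohomology and roots of unity}

\subsection{Borel's presentation}\label{S:borel}

Let $S=\bC[x_1,\ldots,x_n]$, with $\deg x_i=1$. We say that $\SU(n)$ is of type $A$, that $\Sp(n)$ and $\SO(2n+1)$ are of type $B$, and that $\SO(2n)$ is of type $D$. Set
\[
(\delta,m)=(1,n),\ (2,n),\ (2,n-1)\quad\hbox{in types }A,\ B,\ D,
\]
respectively, and put
\[
h=\delta m,\qquad y_i=x_i^\delta,\qquad \pi_j=\sum_i y_i^j .
\]
The \emph{basic invariants} of $W$ are $\pi_1,\ldots,\pi_m$, together with $x_1\cdots x_n$ in type $D$. By \eqref{E:list}, we have $m\ge4$ in types $B$ and $D$, and $n<h-2$ in type $D$. So $\pi_m$ and $\pi_{m-1}$ are the only basic invariants of degree at least $h-\delta$. Let $I_0$ be the ideal generated by the basic invariants. Define $I_1$ by omitting $\pi_m$, and $I_2$ by omitting both $\pi_m$ and $\pi_{m-1}$. Set
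\[
A=S/I_0,\qquad R=S/I_1 .
\]
Then $H^{2e}(G/H;\bC)=A_e^{W_H}$, compatibly with the rational structures, and the odd cohomology vanishes \cite{Bo}. We use without comment the exactness of taking invariants under a finite group.

\subsection{Blocks}\label{S:blocks}

Up to conjugacy in $\hW$, a reflection subgroup $W'\subset W$ is a product indexed by a partition of $\{1,\ldots,n\}$ into \emph{blocks}. The factor attached to a block $J$ is one of the following:
\begin{itemize}
\item all permutations of $J$ (a \emph{$U$--block});
\item all signed permutations of $J$ (a \emph{$B$--block}, only in type $B$);
\item the signed permutations of $J$ with an even number of sign changes, where $|J|\ge2$ (a \emph{$D$--block}, only in types $B$ and $D$).
\end{itemize}
For any subset $J$, write
\[
p_{J,k}=\sum_{i\in J}x_i^k,\qquad \varepsilon_J=\prod_{i\in J}x_i .
\]
The algebra $S^{W'}$ is a polynomial ring. It is generated by the $p_{J,k}$, with $k$ even unless $J$ is a $U$--block, and by the $\varepsilon_J$ of the $D$--blocks. If $W'\ne W$, its free generators have degree less than $h$.

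We call $W'$ \emph{elementary} if its blocks, with sizes as subscripts, are
\begin{equation}\label{E:elem}
\begin{array}{ll}
\hbox{type }A: & U_1U_{n-1};\\
\hbox{type }B: & U_1B_{n-1},\quad B_1B_{n-1},\quad D_n,\quad U_1D_{n-1},\quad B_1D_{n-1};\\
\hbox{type }D: & U_1D_{n-1}.
\end{array}
\end{equation}

\subsection{The finite set $X$}

Let $X\subset\bC^n$ consist of the points at which $y_1,\ldots,y_n$ are, in some order, the $m$ distinct $m$--th roots of unity, together with a single zero in type $D$. The set $X$ is stable under $\hW$, and $|X|=|W|$. In type $D$ it is the disjoint union of the sets $X_i=X\cap\{x_i=0\}$, each of which is the set $X$ of type $B$ in the other $n-1$ variables. The ideal $I_1$ vanishes on $X$, and there
\begin{equation}\label{E:onX}
\pi_m=m,\qquad x_i^{h+1}=x_i,\qquad \bar x_i=x_i^{h-1},\qquad \bar y_i=y_i^{m-1}.
\end{equation}

\begin{lemma}\label{L:X}
The quotient $R/(\pi_m-m)$ is the algebra of all functions on $X$. A homogeneous polynomial vanishes on $X$ if and only if it belongs to $I_1$.
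\end{lemma}

\begin{proof}
Since $S$ is free of rank $|W|$ over $S^W$, the algebra $R$ is free of rank $|W|$ over $\bC[\pi_m]$. So $R/(\pi_m-m)$ has dimension $|X|$, and it surjects onto the functions on $X$. As $\pi_m$ is not a zero divisor, a nonzero multiple of $\pi_m-m$ is never homogeneous.
\end{proof}

\noindent From now on we regard $R_e$ as a space of functions on $X$. Then
\begin{equation}\label{E:filt}
R_{e-h}\subset R_e\qquad\hbox{and}\qquad A_e=R_e/R_{e-h}.
\end{equation}
In particular, $A_e=R_e$ when $e<h$. In types $B$ and $D$ the space $R_e$ is stable under all sign changes. It therefore contains the components of its elements with prescribed parity in each variable.

\begin{lemma}\label{L:domain}
In types $A$ and $B$, the ring $S/I_2$ is a domain of dimension two. Consequently, if $a$ and $b$ are homogeneous, $\deg a+\deg b<h-\delta$, and $ab$ vanishes on $X$, then $a$ or $b$ vanishes on $X$.
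\end{lemma}

\begin{proof}
At a nonzero point of the zero locus of $I_2$, the $y_i$ are the roots of a polynomial $z^n+\alpha z+\beta$ with $(\alpha,\beta)\ne(0,0)$. This polynomial has at least $n-1$ distinct nonzero roots. That is clear if $\beta=0$. If $\beta\ne0$, a multiple root is exactly double and satisfies $(n-1)\alpha z+n\beta=0$, so there is at most one. By Vandermonde's determinant, the Jacobian of $\pi_1,\ldots,\pi_{n-2}$ has rank $n-2$ at the point.

Thus $S/I_2$ is a two-dimensional complete intersection that is regular away from the origin. It is normal by Serre's criterion, and connected because it is graded. Hence it is a domain. The last assertion follows from Lemma \ref{L:X}, because $I_1$ and $I_2$ agree in degrees less than $h-\delta$.
\end{proof}

\subsection{The derivation $\theta$}

Define
\[
\theta=\sum_i x_i^{\delta+1}\,\frac{\partial}{\partial x_i}.
\]
This derivation has degree $\delta$ and commutes with $\hW$. We have
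\begin{equation}\label{E:theta}
\theta\,p_{J,k}=k\,p_{J,k+\delta},\qquad \theta(x_1\cdots x_n)=\pi_1\,x_1\cdots x_n .
\end{equation}
It follows that $\theta I_2\subset I_1$ and $\theta I_0\subset I_0$. So $\theta$ acts on each $A^{W'}$. It does not act on $R$.

\section{Cohomology isomorphisms}

By \S\ref{S:borel}, Theorem \ref{T:main} is a consequence of

\begin{theorem}\label{T:alg}
Let $W'$ and $W''$ be proper reflection subgroups of $W$, and let $\sigma:A^{W'}\to A^{W''}$ be a graded isomorphism defined over $\bQ$. Then $\sigma=\psi^t\circ w$ for some $t\in\bC^*$ and some $w\in\hW$ with $wW'w^{-1}=W''$.
\end{theorem}

\begin{example}[The role of the hypotheses]\label{eg:quadric}
(a) The space $\SO(7)/\U(3)$ is the complex quadric of dimension six. Exchanging its two rulings gives a nontrivial automorphism that fixes $H^2$. The normalizer of $W_H=S_3$ in $W$ is $S_3\times\{\pm1\}$, which contributes only grading automorphisms. So the theorem fails for $\SO(7)$.

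(b) The number $t$ need not be rational. The cohomology of a quaternionic projective space admits $\psi^t$ whenever $t^2\in\bQ^*$.
\end{example}

\subsection{Proof of Theorem \ref{T:alg}: outline}

We first dispose of the elementary subgroups (\S\ref{S:elem}). Next we convert $\sigma$ into an isomorphism between algebras of functions on $X$ (\S\ref{S:lift}). Complex conjugation of functions then forces $\sigma$ to commute with $\theta$ up to a scalar (\S\ref{S:flat}). This determines the images of certain functions with values $0$ and $\pm1$, from which we read off a permutation (\S\ref{S:perm}) and signs (\S\ref{S:signs}). We may assume that $W'$ and $W''$ are in block form.

\subsection{The case that both subgroups are elementary}\label{S:elem}

The five algebras of type $B$ in \eqref{E:elem} have minimal generators of degrees $(1)$, $(2)$, $(n)$, $(1,n-1)$ and $(2,n-1)$. No two are isomorphic, so we may take $W'=W''$. If there is a single generator, then $\sigma$ is a grading automorphism.

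Otherwise there is a $D$--block $\{2,\ldots,n\}$. The algebra is generated by $\varepsilon=x_2\cdots x_n$ and an element $z\in\{x_1,x_1^2\}$ of smaller degree. The relations are $\varepsilon^2=\pm x_1^{2n-2}$, together with $x_1^{2n}=0$ in type $B$, or $x_1\varepsilon=0$ in type $D$. After composing with a grading automorphism, we have
\[
\sigma z=z,\qquad \sigma\varepsilon=a\varepsilon+bx_1^{n-1},\quad a\ne0 .
\]
In type $B$ the first relation gives $2ab\,x_1^{n-1}\varepsilon=0$. In type $D$ the second gives $bx_1^n=0$. Either way $b=0$, and then $a=\pm1$. So $\sigma$ is the identity or the sign change of $x_n$.

Replacing $\sigma$ by its inverse if necessary, we assume from now on that \emph{$W''$ is not elementary}. In particular $m\ge3$.

\subsection{Reduce to functions on $X$}\label{S:lift}

Lift $\sigma$ to a graded homomorphism $F:S^{W'}\to S^{W''}$ defined over $\bQ$. It sends the basic invariants into $I_0$. Since $I_0$ and $I_1$ agree in degrees less than $h$, it induces a homomorphism $\sigma_0:R^{W'}\to R^{W''}$ with $\sigma_0\pi_m=\lambda\pi_m$. Both algebras are generated in degrees less than $h$, so the same construction applied to $\sigma^{-1}$ yields the inverse of $\sigma_0$. Hence $\lambda\ne0$.

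Choose $t$ with $t^h\lambda=1$, and replace $\sigma$ and $F$ by $\psi^t\sigma$ and $\psi^tF$. By Lemma \ref{L:X}, we obtain an isomorphism from the $W'$--invariant functions on $X$ to the $W''$--invariant functions. We denote it by $\sigma$ also. It maps $R_e^{W'}$ onto $R_e^{W''}$, compatibly with \eqref{E:filt}. It is the pullback along a bijection $X/W''\to X/W'$. Therefore
\begin{equation}\label{E:conj}
\sigma\bar b=\overline{\sigma b},\qquad\hbox{and $\sigma b$ has the same set of values as $b$.}
\end{equation}

Let $P'\subset R_\delta$ be the span of the $p_{J,\delta}$, and $N'\subset R_h$ the span of the $p_{J,h}$, where $J$ runs over the blocks of $W'$. Define $P''$ and $N''$ likewise. The dimension of $P'$ is one less than the number of blocks. In types $A$ and $B$, the space $N'$ consists of the constants. In type $D$ it consists of the $W'$--invariant functions that are constant on each $X_i$.

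\begin{lemma}\label{L:PN}
We have $\sigma P'=P''$ and $\sigma N'=N''$.
\end{lemma}

\begin{proof}
In type $A$ there is nothing to prove, so let $\delta=2$. Since $m\ge4$, there is an integer $a$ prime to $h=2m$ with $m<a\le2m-3$. Put $(\Psi b)(x)=b(x_1^a,\ldots,x_n^a)$. Let $\tau$ be an automorphism of $\bC$ that raises the $h$--th roots of unity to the power $a$. If $b\in R_e^{W'}$ has rational coefficients, then $\Psi b=\tau\circ b$ on $X$, and so
\[
\sigma\Psi b=\tau\circ(t^e\sigma_0b)=\bigl(\tau(t)/t\bigr)^e\,\Psi\sigma b .
\]
By linearity, the outer terms agree for all $b\in R_e^{W'}$. The first assertion thus follows from the claim that
\[
Q\in R_2\hbox{ is a linear combination of the }y_i\quad\Longleftrightarrow\quad\Psi Q\in R_{2a-h}.
\]

The forward implication follows from \eqref{E:onX}. Conversely, suppose that $\Psi Q\in R_{2a-h}$ and that $Q$ involves $x_ix_j$ with $i\ne j$. By parity, $x_i^ax_j^a\in R_{2a-h}$. After averaging, this function is represented by $x_ix_j$ times a polynomial of degree $a-m-1$ in the $y_k$, symmetric in those with $k\ne i,j$. Use $\pi_1=\cdots=\pi_{m-1}=0$ to eliminate the latter variables, and set $y_j=1$. We find that $y^{(a-1)/2}$ agrees with a polynomial of degree at most $a-m-1$ at $m-1$ distinct points. This is impossible, because
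\[
a-m-1<(a-1)/2\le m-2 .
\]

The second assertion needs proof only in type $D$, with at least two blocks. For a block $J$ of $W'$, the polynomials $\varepsilon_J$ and $\varepsilon_{J^c}$ are $W'$--invariant, and their zero sets partition $X$. So the zero sets of $\sigma\varepsilon_J$ and $\sigma\varepsilon_{J^c}$ also partition $X$. The degrees sum to $n<h-2$. By Lemma \ref{L:domain}, applied in $n-1$ variables, each $X_i$ lies in one of these two zero sets. Hence $\sigma$ carries the indicator function of $\{\varepsilon_J=0\}$ into $N''$. These indicator functions span $N'$. Finally, $\dim N'=\dim N''$, since by the first assertion the two groups have equally many blocks.
\end{proof}

\subsection{Compatibility with $\theta$}\label{S:flat}

\begin{lemma}\label{L:twist}
There are $\mu\in\bC$ and $g\in R_\delta^{W''}$ such that, for every $b\in A_e^{W'}$,
\begin{equation}\label{E:twist}
\theta\sigma b=\mu\,\sigma\theta b+e\,g\,\sigma b\qquad\hbox{in }A_{e+\delta}.
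\end{equation}
\end{lemma}

\begin{proof}
For reasons of degree, $F$ maps the generators of $I_2$ into $I_2$, and
\[
F\pi_{m-1}\equiv\mu\,\pi_{m-1},\qquad F\pi_m\equiv\pi_m+g_0\,\pi_{m-1}\pmod{I_2}
\]
with $g_0\in S_\delta^{W''}$. Fix $x\in X$, and choose $x'\in X$ so that $(Fb)(x)=b(x')$ for all $b\in S^{W'}$. Let $E$ be the Euler derivation. The following three functionals are derivations of $S^{W'}$ at the point $x'$. Their values on the basic invariants are found from \eqref{E:onX} and \eqref{E:theta}.
\[
\begin{array}{l|ccc}
 & \hbox{generators of }I_2 & \pi_{m-1} & \pi_m\\ \hline
b\mapsto(\theta Fb)(x) & 0 & \mu(h-\delta)m & g_0(x)(h-\delta)m\\
b\mapsto(\theta b)(x') & 0 & (h-\delta)m & 0\\
b\mapsto(Eb)(x') & 0 & 0 & hm
\end{array}
\]
By Lemma \ref{L:X}, the fibre of $\operatorname{Spec}S^{W'}\to\operatorname{Spec}S^W$ through $x'$ is finite and reduced. So a derivation at $x'$ is determined by its values on the basic invariants. With $g=(h-\delta)g_0/h$, we conclude that $\theta Fb-\mu F\theta b-e\,g\,Fb$ vanishes on $X$ for all $b\in S_e^{W'}$. It is homogeneous, so it lies in $I_1\subset I_0$.
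\end{proof}

\begin{proposition}\label{P:flat}
We have $g=0$ and $\mu\ne0$.
\end{proposition}

\begin{proof}
For $Q=\sum a_iy_i$ we have $\bar Q=\sum\bar a_iy_i^{m-1}\in R_{h-\delta}$, and $\theta$ sends this polynomial to $(h-\delta)\sum\bar a_iy_i^m$. Apply \eqref{E:twist} to the conjugates of the elements of $P'$. By \eqref{E:conj} and Lemma \ref{L:PN},
\begin{equation}\label{E:gQ}
g\,\bar Q\in N''\qquad\hbox{for all }Q\in P''.
\end{equation}
Likewise, in types $B$ and $D$ the conjugate of a linear form is a combination of the $x_i^{h-1}$, and $\theta x_i^{h-1}=(h-1)x_i^{h+1}$ is zero in $A$. Hence, by \eqref{E:filt},
\begin{equation}\label{E:gl}
g\,\bar\ell\in R_1\qquad\hbox{for all }\ell\in R_1^{W''}\quad\hbox{(types $B$ and $D$).}
\end{equation}
Suppose that $g\ne0$. In the first three steps we assume that $W''$ has at least two blocks.

\smallskip
\emph{Step 1: $g\in P''$.} This is automatic in type $A$. Otherwise, take $0\ne Q=\sum a_ly_l\in P''$. If $g$ involved $x_ix_j$ with $i\ne j$, then \eqref{E:gQ} and parity would give $x_ix_j\bar Q=0$ on $X$. In type $B$ this says that $Q=0$. In type $D$ it says that $Q$ vanishes on $X_k$ for each $k\ne i,j$. Then the $a_l$ with $l\ne k$ are equal for each such $k$, and again $Q=0$. So we may write $g=\sum c_iy_i$, and \eqref{E:gQ} gives $|g|^2\in N''$.

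\smallskip
\emph{Step 2: there are two blocks, of sizes $1$ and $n-1$.} Suppose first that $n=3$, so that the type is $A$. Then $|g|$ is a nonzero constant, and \eqref{E:gQ} gives $P''=\bC g$, as required.

Now let $n\ge4$, and let $i,j,k,l$ be distinct. In type $D$, work on $X_o$ for a fifth index $o$. Take the alternating sum of the constant function $|g|^2$ over the group generated by the transpositions $(i\,j)$ and $(k\,l)$. This gives
\[
\operatorname{Re}\Bigl[(c_i-c_j)\overline{(c_k-c_l)}\,(y_i-y_j)\overline{(y_k-y_l)}\Bigr]=0 .
\]
As $m\ge4$, the chords $y_iy_j$ and $y_ky_l$ of the regular $m$--gon may be chosen parallel, and may be chosen to cross. The product $(y_i-y_j)\overline{(y_k-y_l)}$ is real and nonzero in the first case, and is not real in the second. So $(c_i-c_j)(c_k-c_l)=0$ for all disjoint pairs. It follows that all but one of the $c_i$ coincide, and we may write $g=cy_1$ with $c\ne0$.

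By \eqref{E:gQ}, each $Q\in P''$ is proportional to $y_1$ on $X$ in types $A$ and $B$. In type $D$ the same is true on each $X_o$ with $o\ne1$, so the coefficients of $y_2,\ldots,y_n$ in $Q$ are equal. In all types $P''=\bC y_1$. The blocks are therefore $\{1\}$ and $J=\{2,\ldots,n\}$.

\smallskip
\emph{Step 3: two blocks are impossible.} Since $W''$ is not elementary, the type is $B$ or $D$, and $J$ is a $U$--block. Take $\ell=p_{J,1}$ in \eqref{E:gl}. The component that is odd in $x_2$ reads $cy_1\bar x_2=c'x_2$. Thus $cy_1=c'y_2$ wherever $x_2\ne0$, which forces $c=0$.

\smallskip
\emph{Step 4: one block is impossible.} In this case the type is $B$ or $D$, and $W''=S_n$. So $g=c\ell^2$, where $\ell=\sum x_i$. Where $x_1x_2x_3\ne0$, the component of $g\bar\ell$ that is odd in $x_1,x_2,x_3$ equals
\[
2c\,x_1x_2x_3\,(\bar y_1+\bar y_2+\bar y_3).
\]
It vanishes by \eqref{E:gl}. Since $m\ge4$, we get $c=0$.

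\smallskip
This proves that $g=0$. By \eqref{E:theta}, $\theta$ is nonzero on $P''$ if there are several blocks, and on $\sum x_i$ if $W''=S_n$. So $\mu\ne0$.
\end{proof}

\subsection{The permutation}\label{S:perm}

Write $[\,\cdot\,]$ for the indicator function of a condition. For a subset $J$ and an $m$--th root of unity $\eta$, define
\[
e_{J,\eta}=\sum_{i\in J}[y_i=\eta]=\frac1m\sum_{j=1}^m\eta^{-j}p_{J,j\delta}.
\]
In types $B$ and $D$, for an $h$--th root of unity $\zeta$, define also
\[
s_{J,\zeta}=\sum_{i\in J}\bigl([x_i=\zeta]-[x_i=-\zeta]\bigr)=\frac1m\sum_{\substack{0<k<h\\ k\ \mathrm{odd}}}\zeta^{-k}p_{J,k}.
\]
On $X$ the function $e_{J,\eta}$ takes only the values $0$ and $1$. Moreover, $s_{J,\zeta}^2=e_{J,\zeta^2}$, and $s_{J,\zeta}\,s_{K,\zeta}=0$ when $J$ and $K$ are disjoint.

\begin{lemma}\label{L:mu}
We have $\mu^m=1$.
\end{lemma}

\begin{proof}
Assume the contrary. Suppose first that there are several blocks. For a block $J$ of $W'$, Lemma \ref{L:PN} gives $\sigma p_{J,\delta}=\sum a_iy_i$, where the $a_i$ are constant on the blocks of $W''$ and are not all equal. By Proposition \ref{P:flat} and \eqref{E:theta},
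\begin{equation}\label{E:powers}
\sigma p_{J,j\delta}=\mu^{1-j}\sum_i a_iy_i^j,\qquad 1\le j<m .
\end{equation}
Hence $\sigma e_{J,1}=\frac1m\sigma p_{J,h}+\frac\mu m\sum a_i\phi(y_i)$, where $\phi(y)=\sum_{j=1}^{m-1}(y/\mu)^j$. On the $m$--th roots of unity,
\[
\phi(y)=\frac{1-\mu^{-m}}{1-y/\mu}-1
\]
is injective. Choose $a_i\ne a_j$, and exchange $x_i$ and $x_j$ at a point where both are nonzero. This does not change $\sigma p_{J,h}\in N''$. By \eqref{E:conj},
\[
\tfrac\mu m\,(a_i-a_j)\bigl(\phi(\eta)-\phi(\eta')\bigr)=\pm1
\]
for all distinct $m$--th roots of unity $\eta$ and $\eta'$. But $m\ge3$, and three numbers cannot have all their differences equal to $\pm1$.

If there is one block, then $W''=S_n$. Also $W'=S_n$, since $W'$ has one block and a nonzero linear invariant. Write $\sigma(\sum x_i)=c\sum x_i$. Then $\sigma s_{J,1}=\frac cm\sum\chi(x_i)$, where $\chi(x)=x\sum_{j=0}^{m-1}(x^2/\mu)^j$. On the $h$--th roots of unity,
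\[
\chi(x)=\frac{(1-\mu^{-m})\,x}{1-x^2/\mu}
\]
is nonzero and takes each value at most twice. The function $\sigma s_{J,1}$ has values $\pm1$. Changing the sign of one coordinate shows that $c\chi(\zeta)/m=\pm1$ for every $\zeta$. This contradicts $h\ge8$.
\end{proof}

Composing $\sigma$ with $\psi^u$, where $u^h=1$, preserves the normalization of \S\ref{S:lift} and replaces $\mu$ by $\mu u^{-\delta}$. So we may assume that $\mu=1$.

\begin{lemma}\label{L:perm}
There is a bijection $J\mapsto K(J)$ from the blocks of $W'$ to those of $W''$ such that $|K(J)|=|J|$ and $\sigma e_{J,\eta}=e_{K(J),\eta}$ for all $\eta$.
\end{lemma}

\begin{proof}
We may assume that there are several blocks. By \eqref{E:powers},
\[
\sigma e_{J,\eta}=\nu+\sum_ia_i\,[y_i=\eta],\qquad\hbox{where}\quad \nu=\frac1m\Bigl(\sigma p_{J,h}-\sum_ia_iy_i^m\Bigr)\in N''.
\]
Exchanging two nonzero coordinates shows that $a_i-a_j\in\{0,\pm1\}$ for all $i$ and $j$. We may add a constant to the $a_i$, so that they become the indicator function of a nonempty proper subset $K$, a union of blocks of $W''$. Then $\sigma e_{J,\eta}=\nu+e_{K,\eta}$, and $\nu$ is integer valued. Summing over $\eta$ gives
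\[
\sigma p_{J,h}=m\nu+p_{K,h}.
\]

In types $A$ and $B$ the function $\nu$ is constant. In type $D$ each of $\sigma p_{J,h}$ and $p_{K,h}$ takes two consecutive integer values. Since $m\ge4$, the function $\nu$ is constant there too. As $e_{K,\eta}$ takes both values $0$ and $1$, we get $\nu=0$. Comparing the maxima of $p_{J,h}$ and $p_{K,h}$ gives $|J|=|K|$.

Finally, $\sum_Je_{J,\eta}=1$, so the sets $K=K(J)$ partition $\{1,\ldots,n\}$. The two groups have equally many blocks, and therefore each $K(J)$ is a single block.
\end{proof}

After composing with a permutation, we may assume that $K(J)=J$. Then $\sigma$ fixes $p_{J,k}$ whenever $\delta$ divides $k$. In type $A$ these elements generate, and the proof is finished.

\subsection{The signs}\label{S:signs}

Assume that the type is $B$ or $D$.

\subsubsection{The case that $J$ is a $U$--block of $W'$}

Write $\sigma p_{J,1}=\sum c_Kp_{K,1}$, where $K$ runs over the $U$--blocks of $W''$. Since $\sigma$ commutes with $\theta$, the same formula holds for $p_{J,k}$ with $k<h$ odd. So $\sigma s_{J,1}=\sum c_Ks_{K,1}$. Squaring gives
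\[
e_{J,1}=\sum c_K^2\,e_{K,1}.
\]
Hence $J$ is a $U$--block of $W''$, we have $c_J=\pm1$, and the other $c_K$ vanish. After changing the signs of all the variables of $J$ if necessary, $\sigma$ fixes every $p_{J,k}$. Because $\sigma$ is bijective in degree one, $W'$ and $W''$ have the same $U$--blocks.

\subsubsection{The case that $J$ is a $D$--block of $W'$}

Put $u=\sigma\varepsilon_J$. As $\varepsilon_J^2$ is a polynomial in the even power sums of $J$, we have $u^2=\varepsilon_J^2$ on $X$. We claim that $u=\pm\varepsilon_J$.

In type $B$ we have $|J|\le n-2$, because $W''$ is not elementary and $J$ is not one of its $U$--blocks. So Lemma \ref{L:domain} applies to $(u-\varepsilon_J)(u+\varepsilon_J)$, and gives the claim.

In type $D$ the function $u$ vanishes on $X_i$ for every $i\in J$. Fix one such $i$. Lemma \ref{L:X}, applied to $X_i$, shows that $u=x_iu'$ in $R$ for some homogeneous $u'$. Since $x_i$ has no zeros on $X_k$ for $k\ne i$, the function $u'$ vanishes on $X_k$ for the other $k\in J$. Continuing in this way, we find that $u$ is divisible by $\varepsilon_J$. The degrees agree, so $u=c\,\varepsilon_J$, and $c^2=1$.

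It follows that $\varepsilon_J$ is $W''$--invariant, so $J$ is a $D$--block of $W''$. After changing the sign of one variable of $J$ if necessary, $\sigma$ fixes $\varepsilon_J$.

\subsection{Conclusion}

The groups $W'$ and $W''$ now have the same blocks and the same $U$--blocks, and every $D$--block of $W'$ is a $D$--block of $W''$. They also have the same order, since $\dim A^{W'}=|W|/|W'|$. Hence $W'=W''$. The sign changes used in \S\ref{S:signs} belong to $\hW$ and normalize this group. By \S\ref{S:blocks}, $\sigma$ now fixes a set of generators, and so is the identity. We have modified $\sigma$ only by grading automorphisms and elements of $\hW$. Theorems \ref{T:alg} and \ref{T:main} follow. \qed

\section{Maps of degree zero and products}\label{S:appl}

\subsection{Maps of degree zero}

For three of the four series, an endomorphism that is not covered by Theorem \ref{T:main} has a very small image.

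\begin{proposition}
Let $G$ be a group of type $A$ or $B$ in \eqref{E:list}. A graded endomorphism of $H^*(G/H;\bQ)$ either has the form $\psi^t\circ w$ of Theorem \ref{T:main}, or has rank at most one in every degree.
\end{proposition}

\begin{proof}
A lift of the endomorphism to $S^{W_H}$ sends the generators of $I_2$ into $I_2$. So it acts on $(S/I_2)^{W_H}$, which is a two-dimensional domain by Lemma \ref{L:domain}. If this action is injective, then it is bijective in each degree. The endomorphism is then an automorphism, and Theorem \ref{T:main} applies.

Otherwise the image is a graded domain of dimension at most one. Any two of its elements of equal degree satisfy a nonzero homogeneous polynomial relation. The relation splits into linear factors over $\bC$, so the two elements are proportional.
\end{proof}

\subsection{Products}

The next statement reduces the problem for a product of groups from \eqref{E:list} to its factors. The vanishing of negative derivations that appears in the proof is due to Shiga and Tezuka \cite{ST2}.

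\begin{proposition}
Let $M=\prod G_i/H_i$ and $M'=\prod G'_j/H'_j$ be finite products of spaces as in Theorem \ref{T:main}. After the factors are reordered, every graded isomorphism $H^*(M;\bQ)\to H^*(M';\bQ)$ is a tensor product of isomorphisms between the factors.
\end{proposition}

\begin{proof}
We work over $\bC$. A derivation $\partial$ of $A^{W_H}$ of degree at most zero lifts to $S^{W_H}$. For reasons of degree, the lift descends to $R^{W_H}$ and sends $\pi_m$ to a constant multiple of $\pi_m$. The constant is zero if the degree is negative. After subtracting a multiple of the Euler derivation, we may assume that $\partial\pi_m=0$. Then $\partial$ acts on the algebra of functions on $X/W_H$, which has no nonzero derivations. By Lemma \ref{L:X}, $\partial=0$.

Now restrict a derivation of $H^*(M)$ of degree zero to one tensor factor, and expand it in a homogeneous basis of the others. The coefficients are derivations of that factor of degree at most zero. So the derivations of $H^*(M)$ of degree zero are spanned by the Euler derivations of the factors, and their joint eigenspaces are the multigraded pieces.

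An isomorphism therefore matches the multigraded pieces of $H^*(M)$ and $H^*(M')$, by a linear isomorphism on multidegrees. The multidegrees that occur span the positive orthant. The sum of the pieces along an extremal ray is one tensor factor, and a linear isomorphism of cones matches their extremal rays.
\end{proof}

\end{document}
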